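# A short proof of nonlinear dynamo instability of the Taylor–Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro-Fernández and Villringer proved that the Taylor–Couette flow with zero magnetic field is nonlinearly unstable for the three-dimensional MHD equations at small resistivity, and that the magnetic field itself grows when the viscosity is large. We give a short Hilbert-space proof, including the linear dynamo instability on which the theorem rests. The proof gives growth of the magnetic field for every positive viscosity.

## 1. Introduction

Let $\Omega=\{R_1<r<R_2,\ \theta,z\in\mathbb R/2\pi\mathbb Z\}$ be a periodic annular cylinder, with $R_1>0$ and outer normal $\hat n$. Fix a Taylor–Couette flow
$$U=\Big(\frac{a_1}{r}+a_3r\Big)\hat\theta+(a_2\log r+a_4)\,\hat z,\qquad a_i\in\mathbb R,\quad a_1a_2\ne0 .$$
The pair $(U,0)$ is a steady solution of the MHD system
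$$
\begin{gathered}
\partial_tu+(u\cdot\nabla)u+\nabla\Pi=\nu\Delta u+(B\cdot\nabla)B,\qquad
\partial_tB=\operatorname{curl}(u\times B)+\varepsilon\Delta B,\\
\operatorname{div}u=\operatorname{div}B=0,
\end{gathered}\tag{1}
$$
with no-slip, perfectly conducting walls:
$$u=U,\qquad B\cdot\hat n=0,\qquad \hat n\times\operatorname{curl}B=0\qquad\text{on }\partial\Omega.\tag{2}$$

**Theorem 1.** *There is $\varepsilon_0>0$, depending only on $\Omega$ and $U$, with the following property. For all $0<\varepsilon<\varepsilon_0$, $\nu>0$, $s\ge0$ and $1\le p\le\infty$ there are $\chi,c>0$ such that, for every $\delta>0$, there are initial data with*
$$\|(u_0-U,B_0)\|_{W^{s,p}}\le\delta$$
*whose unique strong solution of (1)–(2) exists up to time $t_\star=c|\log\delta|$ and satisfies*
$$\|(u(t_\star)-U,B(t_\star))\|_{L^p}\ \ge\ \|B(t_\star)\|_{L^p}\ \ge\ \chi .$$

The source of the instability is a growing mode of the induction equation.

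**Proposition 2.** *For all sufficiently small $\varepsilon>0$ there are $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda>0$ and a nonzero divergence-free $b\in C^\infty(\overline\Omega;\mathbb C^3)$ such that*
$$\lambda b=\operatorname{curl}(U\times b)+\varepsilon\Delta b\ \text{ in }\Omega,\qquad b\cdot\hat n=0,\quad \hat n\times\operatorname{curl}b=0\ \text{ on }\partial\Omega.\tag{3}$$

### Previous results

Navarro-Fernández and Villringer [1, Theorem 1.1] proved Theorem 1 for $1<p<\infty$, with the lower bound on $B(t_\star)$ alone only when $\nu\gg\|U\|_{W^{1,\infty}}$. Theirs is the only earlier proof I know. It has two parts.

* Proposition 2 is imported from their paper [2]. There it is proved for a large class of helical flows by gluing approximate Green's functions.
* The nonlinear step follows Friedlander, Pavlović and Shvydkoy [3]. It uses analytic semigroups on $L^p$, the $L^p$ theory of elliptic systems, Seeley's description of the domains of fractional powers, and a bootstrap along the fastest growing mode.

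The dynamo mechanism is due to Ponomarenko. Its formal asymptotics for smooth flows are due to Gilbert [4] and to Ruzmaikin, Sokoloff and Shukurov [5]. Gérard-Varet and Rousset [6] proved nonlinear instability for related flows with forcing.

### What is new

We replace both parts by short $L^2$ arguments.

Section 2 replaces the argument of [1]. Plancherel's theorem in time and one contraction give a solution on $(-\infty,0]$ that tends to $(U,0)$ as $t\to-\infty$ and has $B(0)\neq0$. Its time translates prove the theorem for all $\delta$ at once. No semigroup, fractional power or $L^p$ elliptic estimate appears. The mode need not be the fastest growing one, which is why the condition on $\nu$ disappears. The construction is a form of the classical Lyapunov–Perron method (see [7, Ch. 5]), and we give it in full.

Section 3 replaces the appeal to [2]. For the Taylor–Couette flow, the imaginary potential in the mode equation has one sign across the whole gap. The rescaled problem is therefore uniformly coercive, and Rellich's theorem takes the place of the Green's functions.

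Apart from textbook functional analysis and Sobolev inequalities, we use only the classical $L^2$ elliptic theory stated as (E) below.

## 2. Proposition 2 implies Theorem 1

In this section constants may depend on $\Omega,U,\nu,\varepsilon,s,p$ and the mode $(\lambda,b)$. They do not depend on $\delta$ or on the amplitude $\eta$ introduced below.

### Setting

Let $L^2_\sigma$ be the space of complex divergence-free $L^2$ fields tangent to $\partial\Omega$. Let $\mathbb P$ be the orthogonal projection onto it, whose kernel consists of gradients. Put
$$\mathcal H=L^2_\sigma\times L^2_\sigma,\qquad
\mathcal D=\{(v,B)\in\mathcal H\cap H^2:\ v=0,\ \hat n\times\operatorname{curl}B=0\text{ on }\partial\Omega\}.$$
Give $\mathcal D$ the $H^2$ norm, and set $S(v,B)=(-\nu\mathbb P\Delta v,-\varepsilon\Delta B)$.

> **(E)** $S$ is self-adjoint and nonnegative on $\mathcal H$ with domain $\mathcal D$. For each integer $j\ge0$, the maps $\mathbb P:H^j\to H^j$ and $(1+S)^{-1}:\mathcal H\cap H^j\to H^{j+2}$ are bounded.

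This is the standard theory of the Stokes operator [8, Ch. 17] and of the Hodge Laplacian with absolute boundary conditions [8, Ch. 5, §9], restricted to divergence-free fields. See [9] for its use in MHD.

For $w=(v,B)$ and $w'=(v',B')$ in $\mathcal H\cap H^2$, define
$$N(w,w')=\big(\mathbb P[(B\cdot\nabla)B'-(v\cdot\nabla)v'],\ \operatorname{curl}(v\times B')\big).$$
This lies in $\mathcal H$: the field $v\times B'$ is normal to $\partial\Omega$, so its curl is tangent. Each term is a derivative of a product, and $H^j$ is an algebra for $j\geq 2$. Hence
$$\|N(w,w')\|_{H^{j-1}}\le C_j\|w\|_{H^j}\|w'\|_{H^j}\qquad(j\ge2).\tag{4}$$

Put $Kw=N((U,0),w)+N(w,(U,0))$ and $A=-S+K$, with domain $\mathcal D$. Since $U$ is smooth, $\|Kw\|_{H^{j-1}}\le C_j\|w\|_{H^j}$ for $j\ge1$. In terms of $w=(u-U,B)$, the problem (1)–(2) is
$$\partial_tw=Aw+N(w,w).\tag{5}$$
A strong solution on $[0,T]$ is a real solution in $H^1(0,T;\mathcal H)\cap L^2(0,T;\mathcal D)$.

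Proposition 2 says that $A(0,b)=\lambda(0,b)$. Replacing $b$ by $ib$ if necessary, we assume $\operatorname{Re}b\neq0$.

### Step 1. A line free of spectrum

We claim that there is $\gamma\in(\frac12\operatorname{Re}\lambda,\operatorname{Re}\lambda)$ with
$$\sup_{\tau\in\mathbb R}\|(\gamma+i\tau-A)^{-1}\|_{\mathcal H\to\mathcal D}<\infty.\tag{6}$$

Let $\operatorname{Re}\zeta\ge0$ and $|\zeta|\ge1$. The spectral theorem and (E) give
$$\|(\zeta+S)^{-1}\|_{\mathcal H\to\mathcal H}\le|\zeta|^{-1},\qquad \|(\zeta+S)^{-1}\|_{\mathcal H\to\mathcal D}\le C.$$
Since $\|w\|_{H^1}^2\le C\|w\|_{L^2}\|w\|_{H^2}$, it follows that $\|K(\zeta+S)^{-1}\|_{\mathcal H\to\mathcal H}\le C|\zeta|^{-1/2}$. So for large $|\zeta|$ in this half-plane,
$$\zeta-A=\big(1-K(\zeta+S)^{-1}\big)(\zeta+S)$$
has a uniformly bounded inverse $\mathcal H\to\mathcal D$.

In particular $A$ has compact resolvent, so its spectrum is countable. Choose $\gamma$ in the stated interval so that the line $\operatorname{Re}\zeta=\gamma$ misses the spectrum. We have just proved the bound (6) for large $|\tau|$. On the remaining compact segment it holds by continuity.

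### Step 2. A solution on $(-\infty,0]$

Fix an integer $n\ge s+2$. For $\mathcal H$-valued functions on $(-\infty,0]$, set
$$|w|_{l,j}^2=\sum_{a=0}^{l}\int_{-\infty}^0e^{-2\gamma t}\|\partial_t^aw(t)\|_{H^j}^2\,dt .$$
This norm is equivalent to the norm of $e^{-\gamma t}w$ in $H^l(-\infty,0;H^j)$. For $l\ge1$ and $j\ge2$,
$$\|w(t)\|_{H^j}\le Ce^{\gamma t}|w|_{1,j},\qquad |N(w,w')|_{l,j-1}\le C|w|_{l,j}|w'|_{l,j}.\tag{7}$$
The first bound is the Sobolev inequality in time. The second follows from (4) and Leibniz's rule: in each term one factor has fewer than $l$ time derivatives, and by the first bound that factor is bounded in $H^j$ on $t\le0$.

The operator $\partial_t-A$ has a linear right inverse $G$ taking real $\mathcal H$-valued functions to real $\mathcal D$-valued functions, with
$$|Gg|_{n,2}\le C|g|_{n,0}.\tag{8}$$
To construct it, extend $e^{-\gamma t}g$ to $\tilde g\in H^n(\mathbb R;\mathcal H)$ by a fixed bounded extension operator. Define $y$ through its Fourier transform in time,
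$$\hat y(\tau)=(\gamma+i\tau-A)^{-1}\hat{\tilde g}(\tau),$$
and put $Gg=\operatorname{Re}(e^{\gamma t}y)$ for $t\le0$. Since $A$ is real, $(\partial_t-A)Gg=g$. The bound (8) follows from (6) and Plancherel's theorem.

Let $X$ be the Banach space of real $\mathcal D$-valued functions with $\|w\|_X:=|w|_{n,2}<\infty$. By (7) and (8),
$$\|GN(w,w')\|_X\le C\|w\|_X\|w'\|_X.$$
The function $\ell(t)=(0,\operatorname{Re}(e^{\lambda t}b))$ solves $\partial_t\ell=A\ell$, and it lies in $X$ because $\gamma<\operatorname{Re}\lambda$. Hence, for small $\eta>0$, the map
$$w\mapsto\eta\ell+GN(w,w)$$
is a contraction of the closed ball of radius $2\eta\|\ell\|_X$ about $0$ in $X$. Its fixed point $w=(v,B)$ solves (5) on $(-\infty,0]$ and satisfies $\|w-\eta\ell\|_X\le C\eta^2$. By (7), $\|B(0)-\eta\operatorname{Re}b\|_{H^2}\le C\eta^2$. Therefore
$$B(0)\ne0\quad\text{for all small }\eta>0.\tag{9}$$

### Step 3. Regularity and time translation

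Write (5) as $w=(1+S)^{-1}\big(w-\partial_tw+Kw+N(w,w)\big)$. By (E) and (7), we can trade one time derivative for one space derivative:
$$|w|_{l-1,j+1}\le C\big(|w|_{l,j}+|w|_{l,j}^2\big)\qquad(l\ge1,\ j\ge2).$$
Starting from $|w|_{n,2}\le C\eta$ and applying this $n-1$ times gives $|w|_{1,n+1}\le C\eta$. Since $H^{n+1}\subset C^{n-1}(\overline\Omega)\subset W^{s,p}$, (7) yields
$$\|w(t)\|_{W^{s,p}}\le C\eta\, e^{\gamma t}\qquad(t\le0).$$

Fix $\eta$ so small that (9) holds and $C\eta\le1$ in this last bound. Set
$$\chi=\|B(0)\|_{L^p}>0,\qquad c=1/\gamma .$$
Given $\delta>0$, let $t_\star=c|\log\delta|$. Then $t\mapsto w(t-t_\star)$ is a strong solution of (5) on $[0,t_\star]$. Its initial value has $W^{s,p}$ norm at most $e^{-|\log\delta|}\le\delta$. Its magnetic field at time $t_\star$ has $L^p$ norm $\chi$.

Finally, this solution is bounded in $C^1(\overline\Omega)$. Its difference $d$ from any other strong solution therefore obeys the usual energy inequality $\frac{\mathrm d}{\mathrm dt}\|d\|_{L^2}^2\le C\|d\|_{L^2}^2$, which gives uniqueness. $\square$

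## 3. Proof of Proposition 2

### Step 1. An exact rescaling

Since $a_1a_2\ne0$ and the rationals are dense, we can fix nonzero integers $m,k$ and a radius $r_0\in(R_1,R_2)$ with
$$ma_1>0,\qquad r_0^2=\frac{2ma_1}{ka_2}.$$
We look for $b=\big(b_r(r)\hat r+b_\theta(r)\hat\theta+b_z(r)\hat z\big)e^{i(m\theta+kz)}$. For divergence-free $b$, the $r$ and $\theta$ components of the equation in (3) are
$$
\begin{aligned}
(\lambda+if)b_r&=\varepsilon Lb_r-\frac{2im\varepsilon}{r^2}\,b_\theta,\\
(\lambda+if)b_\theta&=\varepsilon Lb_\theta+\frac{2im\varepsilon-2a_1}{r^2}\,b_r,
\end{aligned}\tag{10}
$$
where
$$L\phi=\Big(\frac{(r\phi)'}{r}\Big)'-\Big(\frac{m^2}{r^2}+k^2\Big)\phi,\qquad f(r)=m\Big(\frac{a_1}{r^2}+a_3\Big)+k(a_2\log r+a_4).$$
We first solve (10) with $b_r=(rb_\theta)'=0$ at $r=R_1,R_2$. The component $b_z$ is recovered in Step 3.

Put $\xi=r^2/r_0^2$. By the choice of $r_0$,
$$f(r)-f(r_0)=\frac{ma_1}{r_0^2}F(\xi),\qquad F(\xi)=\frac1\xi-1+\log\xi .$$
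We have $F(1)=0$ and $F'(\xi)=(\xi-1)/\xi^2$. Hence
$$q(\xi)=\frac{2F(\xi)}{\xi(\xi-1)^2},\qquad q(1)=1,$$
is smooth and **positive** on $(0,\infty)$. Define
$$h=\Big(\frac{8\varepsilon}{ma_1}\Big)^{1/4},\qquad \Lambda=\frac{\sqrt{2\varepsilon ma_1}}{r_0^2},$$
and substitute
$$\xi=1+hx,\qquad rb_r=-\frac{mh^2}{4}y_1(x),\qquad rb_\theta=y_2(x),\qquad \lambda=\Lambda\mu-\varepsilon k^2-if(r_0).\tag{11}$$
The variable $x$ ranges over a bounded interval $I_h$. Since $R_1<r_0<R_2$, these intervals increase to $\mathbb R$ as $h\to0$. The identities
$$\varepsilon\, r\partial_r\frac1r\partial_r=\Lambda\xi\,\partial_x^2,\qquad f-f(r_0)=\Lambda\xi\, q(\xi)x^2,\qquad \frac{\varepsilon}{r^2}=\frac{\Lambda h^2}{4\xi},\qquad\frac{ma_1}{r^2}=\frac{2\Lambda}{h^2\xi}$$
turn (10) and its boundary conditions into
$$y''-iq(\xi)x^2y+\xi^{-2}M_hy=\mu\,\xi^{-1}y\ \text{ on }I_h,\qquad y_1=y_2'=0\ \text{ on }\partial I_h,\tag{12}$$
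where $y=(y_1,y_2)^T$ and
$$M_h=\begin{pmatrix}-m^2h^2/4&2i\\ 1-im^2h^4/8&-m^2h^2/4\end{pmatrix}.$$

Problem (12) also makes sense at $h=0$, with $I_0=\mathbb R$ and $\xi=1$. There it reads $y''-ix^2y+M_0y=\mu y$. The vector $(1+i,1)^T$ is an eigenvector of $M_0$ with eigenvalue $1+i$. With $\omega=e^{i\pi/4}$, we also have $(\partial_x^2-ix^2)e^{-\omega x^2/2}=-\omega e^{-\omega x^2/2}$. So the limit problem has the solution
$$y^0=e^{-\omega x^2/2}\binom{1+i}{1},\qquad\mu_0=1+i-\omega,\qquad\operatorname{Re}\mu_0=1-\frac1{\sqrt2}>0 .$$
This is the Gaussian mode of [4, 5].

### Step 2. The eigenvalue persists for small $h$

We use a compactness argument of the kind familiar from domain truncation of Schrödinger operators (compare [10]). For $0\le h\le1$ let
$$V_h=\{y\in H^1(I_h;\mathbb C^2):\ xy\in L^2,\ y_1=0\text{ on }\partial I_h\},\qquad\|y\|_{V_h}^2=\int_{I_h}|y'|^2+(1+x^2)|y|^2,$$
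and consider the bounded form
$$Q_h(y,\phi)=\int_{I_h}y'\cdot\overline{\phi'}+\big(iq(\xi)x^2+\kappa\xi^{-1}-\xi^{-2}M_h\big)y\cdot\overline\phi .$$
On $I_h$, the variable $\xi$ stays in a fixed compact subset of $(0,\infty)$. So $q(\xi)$ and $\xi^{-1}$ are bounded above and below by positive constants. We can therefore fix $\kappa>0$ so large that
$$\operatorname{Re}Q_h(y,y)+\operatorname{Im}Q_h(y,y)\ge c_0\|y\|_{V_h}^2,$$
with $c_0>0$ independent of $h$.

By the Lax–Milgram lemma, for each $g\in L^2(\mathbb R;\mathbb C^2)$ there is a unique $T_hg\in V_h$ with
$$Q_h(T_hg,\phi)=\int_{I_h}\xi^{-1}g\cdot\overline\phi\qquad\text{for all }\phi\in V_h.\tag{13}$$
Moreover $\|T_hg\|_{V_h}\le C\|g\|_{L^2}$, uniformly in $h$. Extending $T_hg$ by zero, we regard $T_h$ as an operator on $L^2(\mathbb R;\mathbb C^2)$. It is compact, by Rellich's theorem and the tail bound
$$\int_{|x|>\rho}|y|^2\le\rho^{-2}\|y\|_{V_h}^2.\tag{14}$$

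**Claim.** $\|T_h-T_0\|\to0$ as $h\to0$.

Suppose not. Then there are $h_j\to0$ and unit vectors $g_j\rightharpoonup g$ with $\|(T_{h_j}-T_0)g_j\|_{L^2}$ bounded away from zero. By Rellich's theorem and (14), a subsequence of $T_{h_j}g_j$ converges to some $y$, strongly in $L^2(\mathbb R)$ and weakly in $H^1$ on each bounded interval. By lower semicontinuity, $y\in V_0$.

The coefficients in (13) converge locally uniformly, so $Q_0(y,\phi)=\int g\cdot\overline\phi$ for all $\phi\in C_c^\infty(\mathbb R;\mathbb C^2)$. Such $\phi$ are dense in $V_0$, so $y=T_0g$. But $T_0g_j\to T_0g$ as well, since $T_0$ is compact. This contradiction proves the claim.

Now $T_0y^0=\sigma_0y^0$ with $\sigma_0=(\kappa-\mu_0)^{-1}\neq0$. This is an isolated eigenvalue, because $T_0$ is compact. On any small circle around $\sigma_0$, the Riesz projection of $T_h$ converges in norm to that of $T_0$, so it is nonzero for small $h$. Thus $T_h$ has an eigenvalue $\sigma_h$ with $\sigma_h\to\sigma_0$.

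By (13), a corresponding eigenfunction solves (12) with $\mu=\mu_h:=\kappa-1/\sigma_h\to\mu_0$. The condition $y_2'=0$ holds as the natural boundary condition of the form. The eigenfunction is smooth on $\overline{I_h}$, since it solves a linear ODE with smooth coefficients. Through (11) we obtain a smooth nonzero solution of (10), with $b_r=(rb_\theta)'=0$ at the walls and
$$\operatorname{Re}\lambda=\Lambda\operatorname{Re}\mu_h-\varepsilon k^2=\big(\sqrt2-1+o(1)\big)\frac{\sqrt{\varepsilon ma_1}}{r_0^2}\qquad(\varepsilon\to0).$$
This is positive for all small $\varepsilon$.

### Step 3. The axial component

As in [11], we define $b_z$ by the constraint $\operatorname{div}b=0$:
$$ikb_z=-\frac1r\big((rb_r)'+imb_\theta\big).$$
Put $E=\varepsilon\operatorname{curl}b-U\times b$ and $Z=\lambda b+\operatorname{curl}E$. The equation in (3) is $Z=0$, and (10) says that $Z_r=Z_\theta=0$. Then $ikZ_z=\operatorname{div}Z=0$, so $Z=0$.

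On the walls, $b_r=(rb_\theta)'=0$ gives $b\cdot\hat n=0$ and $(\operatorname{curl}b)_z=0$. Since $U\times b$ is normal there, $E_z=0$ and $E_\theta=\varepsilon(\operatorname{curl}b)_\theta$. Hence, on the walls,
$$0=Z_r=\lambda\, b\cdot\hat r+\frac{im}{r}E_z-ikE_\theta=-ik\varepsilon(\operatorname{curl}b)_\theta .$$
So $\hat n\times\operatorname{curl}b=0$. This proves Proposition 2, and with it Theorem 1. $\square$

**Remark (the rate $\varepsilon^{1/3}$).** Theorem 1 needs only $\operatorname{Re}\lambda>0$, but the same proof gives the growth rate found in [2]. Let $(m,k)$ range over the positive integer multiples of the pair fixed above, which leaves $r_0$ unchanged. Step 2 uses only that $h\to0$ and $M_h\to M_0$. Both hold whenever $(mh)^4=8\varepsilon m^3/a_1\to0$, and then also $\varepsilon k^2/\Lambda=(kr_0h)^2/4\to0$. Since $\operatorname{Re}\mu_0>\frac14$, there is a mode with $\operatorname{Re}\lambda\ge\Lambda/4$ whenever $\varepsilon|m|^3$ is below a fixed constant. The largest such multiple gives $\operatorname{Re}\lambda\gtrsim\varepsilon^{1/3}$. So one can take $c\lesssim\varepsilon^{-1/3}$ in Theorem 1, uniformly in $\nu$. As in [1], we do not quantify $\chi$ in terms of $\varepsilon$.

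## References

[1] V. Navarro-Fernández and D. Villringer, *Nonlinear instability for the 3D MHD equations around the Taylor–Couette flow*, Nonlinearity 39 (2026). Statements are quoted from arXiv:2510.12707.

[2] V. Navarro-Fernández and D. Villringer, *Spectral instability in the smooth Ponomarenko dynamo*, arXiv:2509.19201.

[3] S. Friedlander, N. Pavlović and R. Shvydkoy, *Nonlinear instability for the Navier–Stokes equations*, Comm. Math. Phys. 264 (2006), 335–347.

[4] A. D. Gilbert, *Fast dynamo action in the Ponomarenko dynamo*, Geophys. Astrophys. Fluid Dyn. 44 (1988), 241–258.

[5] A. Ruzmaikin, D. Sokoloff and A. Shukurov, *Hydromagnetic screw dynamo*, J. Fluid Mech. 197 (1988), 39–56.

[6] D. Gérard-Varet and F. Rousset, *Shear layer solutions of incompressible MHD and dynamo effect*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 677–710.

[7] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

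[8] M. E. Taylor, *Partial Differential Equations*, Vols. I and III, 2nd ed., Springer, 2011.

[9] M. Sermange and R. Temam, *Some mathematical questions related to the MHD equations*, Comm. Pure Appl. Math. 36 (1983), 635–664.

[10] S. Bögli, P. Siegl and C. Tretter, *Approximations of spectra of Schrödinger operators with complex potentials on $\mathbb R^d$*, arXiv:1512.01826.

[11] L. Niebel, *A fast dynamo with zero topological entropy*, arXiv:2608.02586.
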